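\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbf W}
\newcommand{\HH}{\mathbf H}
\newcommand{\LL}{\mathcal L}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Widths of classes of mixed smoothness]{Widths of classes of mixed smoothness\\ in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy

\begin{abstract}
For every $d\ge2$ we find the order of the Kolmogorov widths in $L_\infty(\T^d)$ of the classes $\W^r_p$ and $\HH^r_p$ of mixed smoothness, $1\le p<2$, $r>1/p$. It is the same as in $L_2$, so the factor $\sqrt{\log m}$ in the known upper bounds can be removed. We also find the order of the linear widths of $\HH^r_p$ in $L_\infty(\T^d)$ for $1\le p<\infty$, $r>d/2+1$.
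\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

We study the Kolmogorov and linear widths of a class $F$ in a normed space $X$,
\[
d_m(F,X)=\inf_{\dim Y\le m}\ \sup_{f\in F}\dist_X(f,Y),
\qquad
\lambda_m(F,X)=\inf_{\rank G\le m}\ \sup_{f\in F}\norm{f-Gf}_X.
\]
Here $Y$ is a subspace of $X$ and $G$ is a linear operator from the span of $F$ to $X$.

Functions are complex-valued and defined on $\T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, and $e_k(x)=e^{2\pi i\langle k,x\rangle}$. The Sobolev class of mixed smoothness $r$ is
\[
\W^r_p=\{F_r*\varphi\mid\norm{\varphi}_p\le1\},
\qquad
F_r(x)=\prod_{j=1}^d\Bigl(1+2\sum_{k\ge1}k^{-r}\cos\bigl(2\pi kx_j-\tfrac{\pi r}2\bigr)\Bigr).
\]
Let $V_\ell$ be the de la Vall\'ee Poussin kernel, whose Fourier coefficients equal $1$ for $|k|\le\ell$, vanish for $|k|\ge2\ell$ and are linear in between. Put $A_0=V_1$ and $A_s=V_{2^s}-V_{2^{s-1}}$ for $s\ge1$. For $s\in\mathbb Z_{\ge0}^d$ put $|s|=s_1+\dots+s_d$, $A_s(x)=\prod_jA_{s_j}(x_j)$ and $f_s=A_s*f$. The Nikol'skii class is
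\[
\HH^r_p=\{f\mid\norm{f}_{\HH^r_p}\le1\},
\qquad
\norm{f}_{\HH^r_p}=\sup_s2^{r|s|}\norm{f_s}_p.
\]
Up to constants this agrees with the definition by mixed differences (see~\cite{DTU,Tbook}). We always assume $r>1/p$, so that $\sum_sf_s$ converges to $f$ uniformly on both classes. Constants in $\lesssim$ and $\asymp$ depend only on $d,r,p$ and the auxiliary parameters $q,t,\eta$ introduced below.

The widths of these classes in $L_q$, $2\le q<\infty$, were studied in detail by Temlyakov, Galeev and others. Their order in the uniform norm is a long-standing problem; see the account and the open problems in~\cite[Chapter~4]{DTU}. In one variable, Kashin's theorem~\cite{K} shows that the Kolmogorov widths in $L_\infty$ and in $L_2$ have the same order. In several variables, Belinsky's estimates (see~\cite[Chapter~11]{TB}) give, for $F=\W^r_p$ or $\HH^r_p$ and $r>\max(1/p,1/2)$,
\begin{equation}\label{eq:known}
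d_m(F,L_2)\le d_m(F,L_\infty)\lesssim\sqrt{\log m}\;d_m(F,L_2).
\end{equation}
For $d=2$ and $p\ge2$ the upper bound is sharp. Temlyakov proved this (see~\cite{T96,DTU}) by means of a trigonometric version of Talagrand's small ball inequality~\cite{Tal}. For $p<2$ the order was, to our knowledge, unknown even for $d=2$, and for $d\ge3$ it was not known for any $p$.

As for linear widths, the hyperbolic cross operator $f\mapsto\sum_{|s|\le n}f_s$ is optimal in order for $\HH^r_p$ in $L_q$ when $2\le p<q<\infty$, by the work of Galeev~\cite{G} and of Malykhin and Ryutin~\cite{MR}. In $L_\infty$ the order of $\lambda_m$ is known for $\W^r_2$ (see~\cite{DTU}), but we know of no such result for $\HH^r_p$ with $p<\infty$.

Write $\LL=(\log m)^{d-1}$, $m\ge2$. We prove (Theorem~\ref{thm:linear}) that for $1\le p<\infty$ and $r>d/2+1$
\[
\lambda_m(\HH^r_p,L_\infty)\asymp(\LL/m)^{r-1/p^*}\LL^{1-1/p^*},
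\qquad p^*=\max(p,2).
\]
The hyperbolic cross operator of rank about $m$ has error of order $(\LL/m)^{r-1/p}\LL$, so it is not optimal even for $p\ge2$. We then prove (Theorem~\ref{thm:kolm}) that it is the \emph{lower} bound in~\eqref{eq:known} that is sharp for $p<2$:
\[
d_m(F,L_\infty)\asymp d_m(F,L_2),
\qquad F=\W^r_p\text{ or }\HH^r_p,\quad1\le p<2,\quad r>1/p.
\]
This solves the problem on Kolmogorov widths for $p<2$ in all dimensions. We do not settle the case $p\ge2$, $d\ge3$, which is tied to the small ball problem~\cite{BLV}, nor the linear widths of $\HH^r_p$ for $p=\infty$ or for small $r$.

Our starting point is Sinai's proof~\cite{S} that the trigonometric system is not rigid in $L_p$, $p<2$. He uses the fact that an operator of finite order has a large eigenspace. Subtracting the eigenvalue removes a fixed proportion of the rank, and a tensor product multiplies these savings (the tensor step goes back to Dvir and Liu~\cite{DL}). The error is not small in $L_2$, but it is concentrated on a small set, which makes it small in $L_p$.

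Concentration of the error also helps in $L_\infty$, for a different reason. There are about $n^{d-1}$ blocks $f_s$ with $|s|=n$, and logarithms are lost when their errors add up at one point. This does not happen if different blocks leave their errors on different small sets. In Lemma~\ref{lem:tensor} we arrange this by Sinai's construction, with the Fourier matrices replaced by involutions that exchange the number of a block with a part of the spatial variable. The labelling used there resembles the one in coded caching~\cite{MN}. For Kolmogorov widths the approximation need not be linear, and we obtain the same concentration in another way, using Kashin subspaces on small cells that are independent for different blocks.

We use the following known results. The theorem of Kashin~\cite{K}, in the sharp form of Garnaev and Gluskin~\cite{GG}, states that the Euclidean ball $B_2^N$ satisfies
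\begin{equation}\label{eq:KGG}
d_\ell(B_2^N,\ell_\infty^N)\le C\ell^{-1/2}\log^{1/2}(eN/\ell),
\qquad1\le\ell\le N,
\end{equation}
with an absolute constant $C$; the complex case follows from the real one. The next three facts can be found in~\cite{DTU,Tbook}. First, $\W^r_p\subset C\HH^r_p$. Second, by Temlyakov's inequality (the Jawerth embedding),
\begin{equation}\label{eq:jawerth}
\sum_s\bigl(2^{(r-1/p+1/q)|s|}\norm{f_s}_q\bigr)^p\lesssim1,
\qquad f\in\W^r_p,\quad1<p<q<\infty.
\end{equation}
Third, a polynomial $g$ with spectrum in $\{k\mid\prod_j\max(1,|k_j|)\le2^n\}$ satisfies the Nikol'skii inequality
\begin{equation}\label{eq:nik}
\norm{g}_p\lesssim2^{n(1/2-1/p)}\norm{g}_2,
\qquad2\le p<\infty.
\end{equation}

\section{Main Results}

We begin with a discretization that keeps track of where the blocks are large. Write $[N]=\{1,\dots,N\}$. Let $X(S,P,M)$ be the space of complex arrays $z=(z_{i,u,v})$, $i\in[S]$, $u\in[P]$, $v\in[M]$, with the norm
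\[
\norm{z}_*=\max_u\ \sum_{i=1}^S\ \max_v|z_{i,u,v}|.
\]
We call $u$ a \emph{slab} and $z_i=(z_{i,u,v})_{u,v}$ the $i$th \emph{block} of $z$. Each block has $D=PM$ coordinates. For arrays, $\norm{\cdot}_q$ denotes the usual $\ell_q$-norm, without averaging.

For $n\ge1$ let $S_n$ be the least power of two that is at least $(n+1)^{d-1}$, and let $D_n=2^{n+3d}$. Split the set $\{s\mid|s|=n\}$ into $d$ \emph{sectors}, according to the first index $j$ for which $s_j$ is maximal. A sector has at most $S_n$ elements.

\begin{lemma}\label{lem:reduction}
Let $\Delta$ be a sector of level $n$, let $P\le2^{n/d}$ be a power of two, and let $X=X(S_n,P,D_n/P)$. There are linear maps $f\mapsto z(f)\in X$ and $T\colon X\to L_\infty$ such that
\[
Tz(f)=\sum_{s\in\Delta}f_s,
\qquad
\norm{Tz}_\infty\lesssim\norm{z}_*\quad(z\in X),
\]
and
\begin{align}
\max_i\norm{z_i(f)}_p&\lesssim2^{-n(r-1/p)},&&f\in\HH^r_p,\quad1\le p<\infty,\label{eq:coefH}\\
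\norm{z(f)}_q&\lesssim2^{-n(r-1/p)},&&f\in\W^r_p,\quad1<p<q<\infty.\label{eq:coefW}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $s_1\ge n/d$ for all $s\in\Delta$, so that $2^{s_1}\ge P$. Let $\Omega_s\subset\T^d$ be the grid with $2^{s_j+3}$ equally spaced points in the $j$th variable. It has $D_n$ points. Put $\psi_s(x)=D_n^{-1}\prod_jV_{2^{s_j+1}}(x_j)$. Since $V_\ell$ is a combination of two Fej\'er kernels,
\begin{equation}\label{eq:decay}
|\psi_s(x)|\lesssim\prod_{j=1}^d\bigl(1+2^{s_j}\dist(x_j,\mathbb Z)\bigr)^{-2}.
\end{equation}
In particular, $D_n\norm{\psi_s}_1\lesssim1$ and $\sum_{y\in\Omega_s}|\psi_s(x-y)|\lesssim1$. The polynomial $y\mapsto f_s(y)\psi_s(x-y)$ has degree less than $2^{s_j+3}$ in $y_j$, so its integral equals its mean over $\Omega_s$. Hence
\[
f_s=D_n\,f_s*\psi_s=\sum_{y\in\Omega_s}f_s(y)\psi_s(\cdot-y).
\]

Assign a different block $i$ to each $s\in\Delta$. The set $\{x\mid(u-1)/P\le x_1<u/P\}$, which we also call the slab $u$, contains exactly $D_n/P$ points of $\Omega_s$. Denote them by $y_{i,u,v}$, and put
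\[
z_{i,u,v}(f)=f_s(y_{i,u,v}),
\qquad
Tz=\sum_{s\in\Delta}\sum_{u,v}z_{i,u,v}\,\psi_s(\cdot-y_{i,u,v}).
\]
The unassigned blocks of $z(f)$ are zero, and $T$ ignores them. Then $Tz(f)=\sum_{s\in\Delta}f_s$.

Let $\ell(u)$ be the cyclic distance from $u$ to the slab containing $x$. Uniformly in $s\in\Delta$,
\[
\sum_v|\psi_s(x-y_{i,u,v})|\lesssim(1+\ell(u))^{-2}.
\]
This is clear for $\ell(u)\le1$. For $\ell(u)\ge2$, estimate~\eqref{eq:decay} bounds the sum by a constant times $(2^{s_1}/P)(2^{s_1}\ell(u)/P)^{-2}\le\ell(u)^{-2}$. Therefore
\[
|Tz(x)|\lesssim\sum_u(1+\ell(u))^{-2}\sum_i\max_v|z_{i,u,v}|\lesssim\norm{z}_*.
\]

Finally, H\"older's inequality gives $|f_s(y)|^q\lesssim D_n\int|f_s(x)|^q|\psi_s(y-x)|\,dx$ for $1\le q<\infty$. Summing over $y\in\Omega_s$, we get $\norm{z_i(f)}_q\lesssim2^{n/q}\norm{f_s}_q$. With $q=p$ this gives~\eqref{eq:coefH}. For $q>p$ it gives~\eqref{eq:coefW}, by~\eqref{eq:jawerth} and the inequality $\norm{\cdot}_{\ell_q}\le\norm{\cdot}_{\ell_p}$.
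\end{proof}

The trivial estimate $\norm{z}_*\le S\max_i\norm{z_i}_p$ is attained when every block has a single nonzero entry, of modulus one, and all these entries lie in one slab. The next lemma gains a factor $S^{1/p}$ by subtracting an operator of small rank.

\begin{lemma}\label{lem:tensor}
Let $R=2^h$, $h\ge1$, and $P=RS^{R-1}$. There is an operator $B$ on $X(S,P,M)$ of rank $SD/R$ such that for all $z$ and $1\le p<\infty$
\[
\norm{z-Bz}_*\le(R-1)\,S^{1-1/p}\max_i\norm{z_i}_p.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=(\mathbb Z/2\mathbb Z)^h$. Label the slabs by the tuples
\[
u=\bigl(\gamma,(u_\delta)_{\delta\in\Gamma\setminus\{0\}}\bigr),
\qquad\gamma\in\Gamma,\quad u_\delta\in[S].
\]
With a pair $(i,u)$ associate the pair $(\gamma,w)$, where $w\in[S]^\Gamma$ is given by $w_\gamma=i$ and $w_{\gamma+\delta}=u_\delta$ for $\delta\ne0$. This is a bijection onto $\Gamma\times[S]^\Gamma$. In the new coordinates, the index $(\gamma,w,v)$ belongs to the block $w_\gamma$. Its slab records $\gamma$ and all the entries of $w$ except $w_\gamma$. The space becomes $(\C^2)^{\otimes h}\otimes\C^{[S]^\Gamma\times[M]}$, where the first $h$ factors correspond to $\gamma$.

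The involution $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ has the eigenvalue $-1$, and $J+I$ has rank one. Put
\[
B=(J+I)^{\otimes h}\otimes I=\sum_{\delta\in\Gamma}\tau_\delta,
\qquad
(\tau_\delta z)(\gamma,w,v)=z(\gamma+\delta,w,v).
\]
Each factor halves the rank, so $\rank B=SD/R$. Also $z-Bz=-\sum_{\delta\ne0}\tau_\delta z$.

Fix $\delta\ne0$ and a slab $u$. Let $i=w_\gamma$ run over $[S]$, and for each $i$ choose $v$ so that $|(\tau_\delta z)_{i,u,v}|$ is maximal. The resulting $S$ indices $(\gamma+\delta,w,v)$ are distinct, and they all belong to the same block $w_{\gamma+\delta}=u_\delta$. By H\"older's inequality,
\[
\sum_i\max_v|(\tau_\delta z)_{i,u,v}|\le S^{1-1/p}\norm{z_{u_\delta}}_p.
\]
Take the maximum over $u$ and sum over $\delta\ne0$.
\end{proof}

We need two consequences of~\eqref{eq:KGG}. Put $\kappa(R)=C_0\sqrt{R\log(eR)}$, where $C_0\ge1$ is a sufficiently large absolute constant. The iteration in the following proof is a standard one; compare~\cite{LV}.

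\begin{lemma}\label{lem:kashin}
Let $N\ge1$ be an integer, $R\ge1$ and $\kappa=\kappa(R)$. There is a subspace $Y\subset\C^N$ of dimension at most $N/R$ with the following properties.
\begin{enumerate}
\item[(i)] If $x\perp Y$, then $\norm{x}_2\le\kappa N^{-1/2}\norm{x}_1$.
\item[(ii)] For every $x\in\C^N$ and every $Z\subset[N]$ with $|Z|\le N/(4\kappa^2)$ there is a vector $y\in x+Y$ that vanishes on $Z$ and satisfies $\norm{y}_\infty\le2\kappa N^{-1/2}\norm{x}_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Y=\{0\}$ if $N<R$, and otherwise apply~\eqref{eq:KGG} with $\ell=\lfloor N/R\rfloor\ge N/(2R)$. In both cases every coset $x+Y$ contains a vector $x'$ with $\norm{x'}_\infty\le\kappa N^{-1/2}\norm{x}_2$. If $x\perp Y$, then $\norm{x}_2^2=\langle x',x\rangle\le\norm{x'}_\infty\norm{x}_1$, which proves (i).

For (ii), put $x_0=x$ and write successively $x_k'=y_k+x_{k+1}$, where $y_k$ vanishes on $Z$ and $x_{k+1}$ vanishes outside $Z$. Then $\norm{x_{k+1}}_2\le|Z|^{1/2}\norm{x_k'}_\infty\le\frac12\norm{x_k}_2$. Hence $x_k\to0$ and $\norm{y_k}_\infty\le2^{-k}\kappa N^{-1/2}\norm{x}_2$, and $y=\sum_ky_k$ is the required vector.
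\end{proof}

Combining the last two lemmas, we obtain a linear approximation of one sector.

\begin{corollary}\label{cor:linear}
Let $1\le p<\infty$, let $n$ be sufficiently large in terms of $d$, and let $R\ge2$ be a power of two. For every sector $\Delta$ of level $n$ there is a linear operator $G$ of rank at most $2S_nD_n/R$ such that
\[
\Bigl\lVert\sum_{s\in\Delta}f_s-Gf\Bigr\rVert_\infty
\lesssim\kappa(R)R^{d/2}\,2^{-n(r-1/p^*)}S_n^{1-1/p^*},
\qquad f\in\HH^r_p.
\]
\end{corollary}

\begin{proof}
Since $\HH^r_p\subset\HH^r_1$, we may assume that $p=1$ or $p\ge2$. Write $S=S_n$ and $D=D_n$. We first find a power of two $P\le2^{n/d}$ and a subspace $E\subset X(S,P,D/P)$ of codimension at most $SD/R$ on which
\begin{equation}\label{eq:kernel}
\norm{z}_*\lesssim R^{d/2}S^{1-1/p^*}\max_i\norm{z_i}_{p^*}.
\end{equation}
If $R\le n^{(d-1)/d}$, take $P=RS^{R-1}$ and $E=\ker B$ from Lemma~\ref{lem:tensor}. Here $\log P\lesssim n^{(d-1)/d}\log n$, so $P\le2^{n/d}$ for large $n$. If $R>n^{(d-1)/d}$, then $S^{1/p^*}\le S^{1/2}\lesssim R^{d/2}$, and the trivial estimate gives~\eqref{eq:kernel} on the whole space with $P=1$.

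If $p=1$, we also require every block to be orthogonal to the subspace of Lemma~\ref{lem:kashin} with $N=D$. The codimension of $E$ is then at most $2SD/R$, and $\norm{z_i}_2\le\kappa(R)D^{-1/2}\norm{z_i}_1$ on $E$. In both cases Lemma~\ref{lem:reduction} gives
\[
\norm{Tz}_\infty\lesssim\kappa(R)R^{d/2}S^{1-1/p^*}D^{1/p^*-1/p}\max_i\norm{z_i}_p,
\qquad z\in E.
\]
The space $L_\infty$ has the extension property: an operator from a subspace of a normed space into $L_\infty$ extends to the whole space with the same norm (see~\cite{P}). So there is an operator $T'$ that agrees with $T$ on $E$ and satisfies the last estimate for all $z$. The rank of $T-T'$ is at most the codimension of $E$. Put $Gf=(T-T')z(f)$. The error is $T'z(f)$, and we conclude by~\eqref{eq:coefH}.
\end{proof}

We turn to nonlinear approximation, for which the slabs are labelled differently. Let $t\ge4$ and $a\ge1$ be integers with $2^a\ge S$, and let $P=2^{a(t+1)}$. Identify the slabs with the polynomials $u$ of degree at most $t$ over the field with $2^a$ elements. Write the elements of this field as strings of $a$ bits, and fix distinct elements $\omega_1,\dots,\omega_S$. If $u$ is chosen uniformly at random, then by Lagrange interpolation any $t+1$ of the values $u(\omega_i)$ are independent and uniform~\cite{J}.

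For $0\le j\le a$, a \emph{cell of depth $j$} is the set of all indices $(i,u,v)$ for which $i$ and the first $j$ bits of $u(\omega_i)$ are prescribed. It has $2^{-j}D$ elements. The cells of depth $0$ are the blocks, and each cell of depth $j<a$ splits into two cells of depth $j+1$. We write $z|_c$ for the restriction of $z$ to a cell $c$.

\begin{lemma}\label{lem:cells}
For $0\le j\le a$ and $R\ge1$ there is a subspace $Y_{j,R}\subset X(S,P,M)$ of dimension at most $SD/R$ such that for all $z$
\[
\dist_*(z,Y_{j,R})\lesssim\frac{R^{1/2+2/t}}{D^{1/2}}
\Bigl(2^{-j/2}\sum_c\norm{z|_c}_2+2^{j/2}\max_c\norm{z|_c}_2\Bigr),
\]
where $c$ runs over the cells of depth $j$.
\end{lemma}

\begin{proof}
Let $Y_{j,R}$ be the direct sum, over the cells of depth $j$, of the subspaces of Lemma~\ref{lem:kashin} with $N=2^{-j}D$. Write $\kappa=\kappa(R)$ and fix $z\ne0$. Let $\xi_i(u)=\norm{z|_c}_2$, where $c$ is the cell containing the indices $(i,u,v)$, and put
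\[
\Phi(u)=\sum_i\xi_i(u),
\qquad
\mu=\mathsf E\,\Phi=2^{-j}\sum_c\norm{z|_c}_2,
\qquad
\beta=\max_c\norm{z|_c}_2.
\]
The variable $\xi_i$ depends only on $u(\omega_i)$, and $0\le\xi_i\le\beta$.

Fix a cell $c$ in a block $i_0$, and let $\mathsf E_c$ be the expectation conditional on $u$ being one of the slabs of $c$. This condition depends only on $u(\omega_{i_0})$. For $0\le k<t$ and any $i_1,\dots,i_k$ we have
\[
\mathsf E_c\bigl(\xi_{i_1}\cdots\xi_{i_k}\Phi\bigr)
\le(\mu+t\beta)\,\mathsf E_c\bigl(\xi_{i_1}\cdots\xi_{i_k}\bigr).
\]
Indeed, the terms $\xi_i$ of $\Phi$ with $i\in\{i_0,\dots,i_k\}$ add up to at most $t\beta$, and every other term is independent of $(u(\omega_{i_0}),\dots,u(\omega_{i_k}))$. Summing over $i_1,\dots,i_k$ and using induction on $k$, we get $\mathsf E_c\Phi^t\le(\mu+t\beta)^t$.

Call a slab $u$ bad if $\Phi(u)>(4\kappa^2)^{1/t}(\mu+t\beta)$. By Markov's inequality, in every cell the proportion of indices lying in bad slabs is at most $1/(4\kappa^2)$. Apply Lemma~\ref{lem:kashin}(ii) in each cell. This gives $y\in z+Y_{j,R}$ that vanishes on all bad slabs and satisfies
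\[
|y_{i,u,v}|\le2\kappa\,(2^j/D)^{1/2}\xi_i(u).
\]
Summing over $i$ in the remaining slabs, we obtain
\[
\norm{y}_*\le2\kappa\,(4\kappa^2)^{1/t}(2^j/D)^{1/2}(\mu+t\beta).
\]
This proves the lemma, since $\kappa^{1+2/t}\lesssim R^{1/2+2/t}$.
\end{proof}

The two terms in Lemma~\ref{lem:cells} balance when $z$ is spread evenly over about $2^j$ cells. We now split a vector into parts of this kind. The assumption $q<2$ makes the contributions of the parts summable.

\begin{lemma}\label{lem:balls}
Let $1\le q<2$, $\alpha=\frac1q-\frac12$, $S=2^b\ge2$, $L=\lceil b/(2\alpha)\rceil$, $a=b+L$ and $P=2^{a(t+1)}$. For every $R\ge1$ there are subspaces $Y,Y'\subset X(S,P,M)$ of dimension at most $SD/R$ such that for all $z$
\begin{align}
\dist_*(z,Y)&\lesssim R^{1/2+2/t}D^{-1/2}\norm{z}_q,\label{eq:ballW}\\
\dist_*(z,Y')&\lesssim R^{1/2+2/t}D^{-1/2}S^{1/2}\max_i\norm{z_i}_q.\label{eq:ballH}
\end{align}
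\end{lemma}

\begin{proof}
Divide the blocks into $g=2^{j_0}$ groups. For~\eqref{eq:ballW} take $g=1$. For~\eqref{eq:ballH} take $g=S$, with one block in each group. Assume that $z$ has $\ell_q$-norm at most $1$ on every group. We show that its distance to
\[
Y_{0,2R}+\sum_{j=0}^LY_{j_0+j,\,4R(j+1)^2}
\]
is $\lesssim K$, where $K=R^{1/2+2/t}(g/D)^{1/2}$. The dimension of this subspace is at most $(\frac12+\frac{\pi^2}{24})SD/R<SD/R$.

In each group, order the entries of $z$ by decreasing modulus. For $l\ge0$ let $z^{(l)}$ retain, in each group, the entries in the places $2^l,\dots,2^{l+1}-1$. On each group $z^{(l)}$ has at most $2^l$ nonzero entries, each of modulus at most $2^{-l/q}$, so its $\ell_2$-norm there is at most $2^{-l\alpha}$.

The tail $z'=\sum_{l>L}z^{(l)}$ satisfies $\norm{z'}_2\lesssim g^{1/2}2^{-L\alpha}\le(g/S)^{1/2}$. Hence $\sum_i\norm{z'_i}_2\lesssim g^{1/2}$, and Lemma~\ref{lem:cells} gives $\dist_*(z',Y_{0,2R})\lesssim K$.

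Now fix $l\le L$ and put $\sigma=2^{-l\alpha}$. For $0\le j\le l$, call a cell $c$ of depth $j_0+j$ \emph{heavy} if $\norm{z^{(l)}|_c}_2>\sigma2^{-j/2}$. To each index in the support of $z^{(l)}$ assign the least $j\le l$ for which its cell of depth $j_0+j$ is heavy, and assign $j=l$ if there is none. This splits $z^{(l)}$ into a sum $w^{(0)}+\dots+w^{(l)}$.

In each group, $w^{(j)}$ meets at most $2^j$ cells of depth $j_0+j$. For $j<l$ this holds because these cells are heavy, and for $j=l$ because of the size of the support. On each of these cells the $\ell_2$-norm of $w^{(j)}$ is at most $\sqrt2\,\sigma2^{-j/2}$. This is clear for $j=0$, and for $j\ge1$ it holds because the cell of depth $j_0+j-1$ containing the given one is not heavy. So, for $w^{(j)}$ and the depth $j_0+j$, the expression in parentheses in Lemma~\ref{lem:cells} is at most
\[
\bigl((g2^j)^{-1/2}\cdot g2^j+(g2^j)^{1/2}\bigr)\sqrt2\,\sigma2^{-j/2}=2\sqrt2\,g^{1/2}\sigma.
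\]
Since $1/2+2/t\le1$, it follows that
\[
\dist_*\bigl(w^{(j)},Y_{j_0+j,\,4R(j+1)^2}\bigr)\lesssim(j+1)^2\,2^{-l\alpha}K.
\]
Summation over $j\le l\le L$ finishes the proof, because $\sum_l(l+1)^32^{-l\alpha}<\infty$.
\end{proof}

It remains to provide the lower bounds. Those for Kolmogorov widths are known (see~\cite{DTU}), and we include their short proof. For $n\ge2d$ put
\[
Q_s=\bigl\{k\in\mathbb Z^d\mid\tfrac34\,2^{s_j}<k_j\le2^{s_j}\text{ for all }j\bigr\},
\qquad
\Lambda_n=\bigcup_{|s|=n,\ \min_js_j\ge2}Q_s.
\]
The sets in this union are disjoint and have $2^{n-2d}$ elements each, so $|\Lambda_n|\asymp S_n2^n$.

\begin{lemma}\label{lem:lower}
Let $1\le p<\infty$ and $m\le|\Lambda_n|/2$. Then
\begin{gather*}
d_m(\W^r_p,L_2)\gtrsim2^{-n(r-1/p+1/2)},
\qquad
d_m(\HH^r_p,L_2)\gtrsim2^{-n(r-1/p+1/2)}S_n^{1/2},\\
d_m(\W^r_1,L_2)\gtrsim2^{-n(r-1/2)}S_n^{1/2},
\qquad
\lambda_m(\HH^r_p,L_\infty)\gtrsim2^{-n(r-1/p^*)}S_n^{1-1/p^*}.
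\end{gather*}
\end{lemma}

\begin{proof}
The Fourier coefficients of $A_s$ are nonnegative, and they are at least $2^{-d}$ on $Q_s$. Also $\norm{A_s}_p\lesssim2^{|s|(1-1/p)}$, and the spectra of $A_s$ and $A_{s'}$ are disjoint unless $\max_j|s_j-s'_j|\le1$.

Let $\Pi$ be an orthogonal projection in $L_2$ of rank at most $m$, and put $\varepsilon_k=\norm{e_k-\Pi e_k}_2^2$. Then $\sum_{k\in\Lambda_n}\varepsilon_k\ge|\Lambda_n|/2$. Hence $\sum_{k\in Q_{s^0}}\varepsilon_k\ge|Q_{s^0}|/2$ for one of the sets $Q_{s^0}$ forming $\Lambda_n$. The classes are translation invariant, and
\[
\int_{\T^d}\norm{(I-\Pi)f(\cdot-y)}_2^2\,dy=\sum_k|\widehat f(k)|^2\varepsilon_k.
\]
The first three estimates follow by applying this identity to the functions
\[
2^{-n(1-1/p)}F_r*A_{s^0},
\qquad
2^{-n(r+1-1/p)}\sum_{|s|=n}A_s,
\qquad
F_r*\prod_jV_{2^n}(x_j).
\]
They belong to constant multiples of $\W^r_p$, $\HH^r_p$ and $\W^r_1$, respectively.

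For the last estimate we may assume $p\ge2$, since $\HH^r_2\subset\HH^r_p$ for $p<2$. Suppose that an operator of rank at most $m$ has error $\delta$ on $\HH^r_p$. It vanishes on a subspace $E\subset\operatorname{span}\{e_k\mid k\in\Lambda_n\}$ of dimension at least $|\Lambda_n|/2$, so $\norm{f}_\infty\le\delta\norm{f}_{\HH^r_p}$ on $E$. Take an orthonormal basis $(\varphi_j)$ of $E$ and put $K_y=\sum_j\overline{\varphi_j(y)}\varphi_j\in E$. Then
\begin{equation}\label{eq:trace}
\frac{|\Lambda_n|}2\le\int K_y(y)\,dy\le\delta\int\norm{K_y}_{\HH^r_p}\,dy.
\end{equation}
We have $A_s*K_y=0$ unless $\bigl||s|-n\bigr|\le d$, and there are $\lesssim S_n$ such $s$. For each of them and each $x$, the function $y\mapsto\overline{(A_s*K_y)(x)}$ belongs to $E$. By Bessel's inequality its $L_2$-norm is at most $\norm{A_s}_2\lesssim2^{n/2}$, so by~\eqref{eq:nik} its $L_p$-norm is $\lesssim2^{n(1-1/p)}$. Therefore
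\[
\int\norm{K_y}_{\HH^r_p}\,dy
\lesssim2^{rn}\Bigl(\sum_s\iint|(A_s*K_y)(x)|^p\,dy\,dx\Bigr)^{1/p}
\lesssim2^{n(r+1-1/p)}S_n^{1/p}.
\]
Substituting this in~\eqref{eq:trace} gives the required bound for $\delta$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $d\ge2$, $1\le p<\infty$, $p^*=\max(p,2)$ and $r>d/2+1$. Then
\[
\lambda_m\bigl(\HH^r_p,L_\infty(\T^d)\bigr)\asymp m^{-r+1/p^*}(\log m)^{(d-1)(r+1-2/p^*)}.
\]
\end{theorem}

\begin{proof}
If $m\asymp S_n2^n$, then $S_n\asymp\LL$ and $2^n\asymp m/\LL$. So the lower bound follows from Lemma~\ref{lem:lower}, applied with the least $n$ for which $|\Lambda_n|\ge2m$. For the upper bound it suffices, by monotonicity in $m$, to find for each large $n_0$ an operator of rank $\lesssim S_{n_0}2^{n_0}$ with error $\lesssim2^{-n_0(r-1/p^*)}S_{n_0}^{1-1/p^*}$.

Since $r-\frac12>\frac{d+1}2$, we can choose $\eta>0$ such that
\[
\theta=(1+\eta)\Bigl(\frac{d+1}2+\eta\Bigr)<r-\frac12\le r-\frac1{p^*}.
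\]
We reproduce $\sum_{|s|\le n_0}f_s$ exactly, which requires rank $\lesssim S_{n_0}2^{n_0}$. To each sector of level $n=n_0+\nu$, $\nu\ge1$, we apply Corollary~\ref{cor:linear} with $R_\nu=2^{\lceil(1+\eta)\nu\rceil}$. As $S_{n_0+\nu}\lesssim\nu^{d-1}S_{n_0}$, the sum of the ranks is
\begin{equation}\label{eq:budget}
\lesssim\sum_{\nu\ge1}\frac{S_{n_0+\nu}D_{n_0+\nu}}{R_\nu}
\lesssim S_{n_0}2^{n_0}\sum_{\nu\ge1}\nu^{d-1}2^{-\eta\nu}
\lesssim S_{n_0}2^{n_0}.
\end{equation}
In particular, only finitely many of these operators are nonzero. Since $\kappa(R_\nu)R_\nu^{d/2}\lesssim2^{\theta\nu}$, the sum of the errors is
\[
\lesssim2^{-n_0(r-1/p^*)}S_{n_0}^{1-1/p^*}\sum_{\nu\ge1}\nu^{d-1}2^{-\nu(r-1/p^*-\theta)},
\]
and the series converges.
\end{proof}

\begin{theorem}\label{thm:kolm}
Let $d\ge2$, $1\le p<2$ and $r>1/p$. Then
\begin{align*}
d_m\bigl(\HH^r_p,L_\infty(\T^d)\bigr)&\asymp\Bigl(\frac{(\log m)^{d-1}}m\Bigr)^{r-1/p+1/2}(\log m)^{(d-1)/2},\\[2pt]
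d_m\bigl(\W^r_p,L_\infty(\T^d)\bigr)&\asymp
\begin{cases}
\Bigl(\dfrac{(\log m)^{d-1}}m\Bigr)^{r-1/p+1/2},&1<p<2,\\[8pt]
m^{-r+1/2}(\log m)^{(d-1)r},&p=1.
\end{cases}
\end{align*}
In every case this is also the order of the width in $L_2(\T^d)$.
\end{theorem}

\begin{proof}
Since $d_m(F,L_\infty)\ge d_m(F,L_2)$, the lower bounds follow from Lemma~\ref{lem:lower} as before. The upper bound for $\W^r_1$ follows from the one for $\HH^r_1$, because $\W^r_1\subset C\HH^r_1$.

For $\HH^r_p$ put $q=p$ and $\chi=\frac12$. For $\W^r_p$, $1<p<2$, fix $q\in(p,2)$ and put $\chi=0$. Since $r>1/p$, we can choose $\eta>0$ and an integer $t\ge4$ such that
\[
\theta=(1+\eta)\Bigl(\frac12+\frac2t\Bigr)<r-\frac1p+\frac12.
\]
Let $n_0$ be large, let $n=n_0+\nu$ with $\nu\ge1$, and let $R_\nu=2^{\lceil(1+\eta)\nu\rceil}$. The number $P$ that Lemma~\ref{lem:balls} prescribes for $S=S_n$ is a power of two with $\log P\lesssim\log n$. Hence $P\le2^{n/d}$, and Lemma~\ref{lem:reduction} applies. Combine~\eqref{eq:coefH} with~\eqref{eq:ballH}, or~\eqref{eq:coefW} with~\eqref{eq:ballW}, and map the approximating subspace by $T$. For each sector $\Delta$ of level $n$ this gives a subspace of $L_\infty$ of dimension at most $S_nD_n/R_\nu$. For every $f$ in the class, the distance from $\sum_{s\in\Delta}f_s$ to this subspace is
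\[
\lesssim2^{\theta\nu}\,2^{-n(r-1/p+1/2)}S_n^{\chi}.
\]

Add all these subspaces to the space spanned by the harmonics of the kernels $A_s$, $|s|\le n_0$. By~\eqref{eq:budget} the sum has dimension $\lesssim S_{n_0}2^{n_0}$. Its distance from $f$ is
\[
\lesssim2^{-n_0(r-1/p+1/2)}S_{n_0}^{\chi}\sum_{\nu\ge1}\nu^{d-1}2^{-\nu(r-1/p+1/2-\theta)}
\lesssim2^{-n_0(r-1/p+1/2)}S_{n_0}^{\chi}.
\]
Given a large $m$, take the largest $n_0$ for which the bound on the dimension does not exceed $m$. Then $S_{n_0}\asymp\LL$ and $2^{n_0}\asymp m/\LL$, and the upper bounds follow.
\end{proof}

\begin{remark}
For $r>1$ the kernel $F_r$ is continuous, and its shifts $F_r(\cdot-y)$ lie in the uniform closure of $\W^r_1$. Approximate them by Theorem~\ref{thm:kolm}, choosing the approximants piecewise constant in $y$. This gives bounded measurable functions $g_j,h_j$ with
\[
\sup_y\Bigl\lVert F_r(\cdot-y)-\sum_{j=1}^mh_j(y)g_j\Bigr\rVert_\infty\lesssim m^{-r+1/2}(\log m)^{(d-1)r}.
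\]
Thus the linear widths of $\W^r_1$ in $L_\infty$ have the same order as its Kolmogorov widths for all $r>1$.
\end{remark}

\begin{remark}
Both theorems hold for classes of real-valued functions and real subspaces or operators. Taking real parts at most doubles the dimension or the rank and does not increase the error, which gives the upper bounds. Conversely, the kernels $F_r$ and $A_s$ are real, so the real and imaginary parts of a function from a complex class lie in the corresponding real class. Each complex width is therefore at most twice the real one.
\end{remark}

\textbf{AI disclosure statement.} The proofs and the text of this note were produced by Claude, an AI system. They have not been checked independently.

\end{document}
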